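# A direct proof of the A∞-presentations of deformation and pseudodeformation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang-Erickson proved that the A∞-products on the adjoint cohomology of a multiplicity-free representation give presentations of the completed algebra, of the deformation ring and of the pseudodeformation ring. We give short elementary proofs of all three statements, in every characteristic. The first comes down to one coboundary computation and Nakayama's lemma. The last comes down to two facts: a pseudodeformation is determined by its trace, and symmetric groups are generated by transpositions.

## 1. Introduction

### Previous results

Laudal [La] constructed the non-commutative deformation hull of a family of modules by Massey products. His generalized Burnside theorem recovers a finite-dimensional algebra from this hull; see also [ES]. The description of relations by A∞-products goes back to Keller [Ke]. It was proved for connected graded algebras by Lu, Palmieri, Wu and Zhang [LPWZ], and for completions at one-dimensional modules by Segal [Se].

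Wang-Erickson [WE] obtained an explicit isomorphism for modules of any dimension, and deduced presentations of Galois deformation and pseudodeformation rings. His proof has two parts.

1. The presentation of the completed algebra uses the decomposition theorem for A∞-algebras, A∞-gauge equivalence, and Segal's comparison of deformation functors.
2. The presentation of the pseudodeformation ring uses its identification with a ring of invariants [WE18, Theorem A]. That identification rests on Chenevier's structure theorem for Cayley–Hamilton algebras [Ch, Theorem 2.22] and on the generalized matrix algebras of Bellaïche and Chenevier [BC, §1.3].

The most direct related argument I know is Kawamata's [Ka, §§3–5], for deformations of sheaves. It constructs a second A∞-morphism, from cochains back to cohomology, and transports Maurer–Cartan elements in both directions. It proves versality, so identifying the completed algebra requires a further step.

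### What is new

Theorems A, B and C below are the main presentation theorems of [WE]. The contribution of this paper is their proofs, which use none of the machinery just listed.

For Theorem A, we expand the definition of an A∞-morphism once and show directly that the resulting algebra map is bijective. Theorem B, on deformations, is then an immediate consequence. For Theorem C, we verify the universal property by hand.

The proofs apply to every compatible minimal model, whether or not it comes from a homotopy retract. They require only $H^1$ to be finite-dimensional.

Several ingredients are adapted from familiar arguments. Step 3 of §3 is a form of the argument that $H^2$ detects relations, as in Stallings [St] and Mazur [Ma]. Restricting a determinant to the corner of an idempotent is a device from [Ch, §2]. Lemma 1(c) is akin to the cycle manipulations in [BC, §1.3].

We use the following textbook facts, where $S$ is a finite product of matrix algebras over a field.

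* Every $S$-bimodule is semisimple, and every derivation from $S$ to a bimodule is inner.
* (Wedderburn–Malcev.) A homomorphism from $S$ lifts through any surjection of algebras with nilpotent kernel $K$. The lift is unique up to conjugation by $1+K$.
* Idempotents lift through surjections of finite-dimensional algebras, and complete orthogonal families of idempotents lift modulo the radical.

## 2. Statements

### Setting

Let $k$ be a field. Let $E$ be a $k$-algebra that is either discrete or *profinite*, meaning an inverse limit of finite-dimensional discrete algebras. Let $\rho$ be a continuous representation of $E$ on $V=V_1\oplus\dots\oplus V_r$, where the $V_i$ are finite-dimensional, absolutely irreducible and pairwise non-isomorphic. Put $d=\dim V$ and
$$J=\ker\rho,\qquad S=E/J=\prod_i\operatorname{End}V_i,\qquad E_n=E/\overline{J^n},\qquad \widehat E=\varprojlim E_n .$$
The simple $S$-bimodules are the $M_{ij}=\operatorname{Hom}(V_j,V_i)$. They are pairwise non-isomorphic, and each has endomorphism ring $k$.

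Let $C_{ij}$ be the complex of continuous Hochschild cochains with values in $M_{ij}$. Here continuous means factoring through the quotient of $E$ by an open ideal. Then $C=\bigoplus C_{ij}$ is a dg algebra, and on 1-cochains
$$(\partial u)(a,b)=au(b)-u(ab)+u(a)b,\qquad (u\cup u')(a,b)=u(a)u'(b).$$
Write $H=\bigoplus H_{ij}$ for its cohomology. **We assume that $\dim H^1<\infty$.**

Fix an A∞-structure $(m_n)$ on $H$ with $m_1=0$, and an A∞-morphism $(f_n):H\to C$ such that $f_1$ sends each class to a representing cocycle. We require compatibility with the decomposition: $m_n$ and $f_n$ send $H_{i_0i_1}\otimes\dots\otimes H_{i_{n-1}i_n}$ to the $(i_0,i_n)$ component. As in [WE], such data are supplied by Kadeishvili's theorem. Remark 1 in §6 constructs directly all that we use of them.

### Generators and relations

Choose a basis $(h_x)$ of each $H^1_{ij}$, and draw an arrow $x$ from $i$ to $j$ for each basis vector. Paths are read from left to right. Let
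$$T=\widehat T_{k^r}(H^1)^*$$
be the algebra of formal series in paths, topologized by path length.

For a path $w=x_1\cdots x_n$ from $i$ to $j$, with $n\ge1$, put
$$f_w=f_n(h_{x_1},\dots,h_{x_n})\in C^1_{ij},\qquad m_w=m_n(h_{x_1},\dots,h_{x_n})\in H^2_{ij}.$$
We use the suspended (bar) sign convention. In the unsuspended convention of [WE, §5.1], both expressions should be multiplied by $-(-1)^{n(n+1)/2}$.

Choose a basis $(h_y)$ of each $H^2_{ij}$. We say that such an index $y$ has type $(i,j)$, and we write $M_y=M_{ij}$. We define $M_x$ for an arrow $x$ in the same way. Put
$$F_y=\sum_w(\text{coefficient of }h_y\text{ in }m_w)\,w,\qquad R=T\big/\overline{(F_y)_y}.$$
Thus $R$ is the quotient of $T$ by the closed ideal generated by $m^*((H^2)^*)$.

For a $k^r$-bimodule $X=\bigoplus X_{ij}$, write
$$X^V=\bigoplus_{i,j}M_{ij}\otimes X_{ij}.$$
This is the $\operatorname{End}(V)\,\underline\otimes\,X$ of [WE]. It is an algebra when $X$ is an algebra containing $k^r$, and $(k^r)^V=S$. Define a linear map
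$$\Phi:E\to T^V,\qquad \Phi(a)=\rho(a)+\sum_{|w|\ge1}f_w(a)\otimes w .$$

**Theorem A** ([WE, Corollary 7.4.5]). *The map $\Phi$ induces an isomorphism of topological algebras*
$$\varphi:\widehat E\xrightarrow{\ \sim\ }R^V.$$
*If $e_1,\dots,e_r\in\widehat E$ are orthogonal idempotents lifting rank-one idempotents $\varepsilon_i\in\operatorname{End}V_i$, and $e=\sum e_i$, then $e\widehat Ee\cong R$ over $k^r$.*

### Deformations

Let $A=k^r\oplus\mathfrak m_A$ be a finite-dimensional algebra, with $k^r$ a subalgebra and $\mathfrak m_A$ a nilpotent ideal. A *deformation* of $\rho$ over $A$ is a continuous homomorphism $E\to A^V$ lifting $\rho$, taken up to conjugation by $(k^r)^\times+\mathfrak m_A^V$.

Let $\Lambda$ be the commutative power series ring on the arrows. For $z\in T_{ij}$, let $\bar z\in\Lambda$ be the series obtained by letting the arrows commute. Trivial paths are sent to $1$. Let $\bar I\subset\Lambda$ be the ideal generated by the $\bar F_y$.

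**Theorem B** (including [WE, Theorem 3.1.1]). *The rule $\psi\mapsto\psi^V\varphi$ identifies deformations over $A$ with continuous augmented $k^r$-algebra maps $\psi:R\to A$, up to conjugation by $\prod_iA_{ii}^\times$. In particular, for $r=1$ the commutative deformation ring is*
$$R_\rho\cong\Lambda/\bar I=\widehat{\operatorname{Sym}}\,(H^1)^*\big/\bigl(m^*(H^2)^*\bigr).$$

### Pseudodeformations

Now let $E$ be profinite, and let $A$ be a commutative Artinian local $k$-algebra with residue field $k$. Following [Ch], a *determinant* of dimension $d$ is a family of maps $D:E\otimes_kA'\to A'$, natural in the commutative $A$-algebra $A'$, which are unital, multiplicative and homogeneous of degree $d$.

Such a $D$ is a *pseudodeformation* of $\det\rho$ if it reduces to $\det\rho$ modulo $\mathfrak m_A$ and factors through the quotient of $E$ by an open ideal. For profinite groups, the second condition is the usual continuity condition [Ch, §2.30].

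Give an arrow from $i$ to $j$ the weight $[j]-[i]\in\mathbb Z^r$. Call a monomial *balanced* if it has weight zero, and let $\Lambda_0\subset\Lambda$ be the ring of series in balanced monomials.

A *simple path* is a path, possibly trivial, with no repeated vertex. A *simple cycle* is a closed path of positive length with no repeated vertex apart from its endpoints. Define the ideal
$$I_0=\bigl(\bar F_y\bar\gamma\ :\ y\text{ of type }(i,j),\ \gamma\text{ a simple path from }j\text{ to }i\bigr)\subset\Lambda_0 .$$

**Theorem C** ([WE, Theorem 3.3.1]). *The universal pseudodeformation ring of $\det\rho$ is the complete Noetherian local ring $\Lambda_0/I_0$.*

By Lemma 1(a) below, $\Lambda_0$ is the ring $R_D^1$ of [WE]. The paths $\gamma$ are the "simple closed complements" of that paper. For $i=j$ the complement is the trivial path, and the relation is $\bar F_y$ itself.

### Galois representations

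For a profinite group $G$ and a finite field $k$, take $E=k[[G]]$. Sending a cochain $c$ to
$$(g_1,\dots,g_n)\longmapsto c(g_1,\dots,g_n)\,\rho(g_1\cdots g_n)^{-1}$$
identifies $C$ with the dg algebra of continuous group cochains with values in $\operatorname{End}\rho$. Mazur's condition $\Phi_p$ gives $\dim H^1<\infty$, by inflation–restriction. The versions with a stable deformation condition [WE, Theorem 3.4.1] are the case where $E$ is the quotient of $k[[G]]$ defined by that condition.

## 3. Proof of Theorem A

Fix $n\ge2$. Let $P$ be the quotient of $T^V$ obtained by discarding paths of length at least $n$, and let $\mathfrak n\subset P$ be the ideal of terms of positive length. Thus $P$ is the tensor algebra over $S$ of the bimodule
$$W=\bigoplus_xM_x\otimes x,$$
modulo tensors of degree at least $n$. Let $I\subset\mathfrak n^2$ be the ideal generated by the $M_y\otimes F_y$, and let $\pi:P\to P/I$ be the projection. Only finitely many $F_y$ survive the truncation. We regard $\Phi$ as a map to $P$.

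### The defining identity

Evaluated on the classes indexed by a path $w$, the definition of an A∞-morphism reads
$$\partial f_w+\sum_{w=w'w''}f_{w'}\cup f_{w''}=\sum_{w=pvq}f(p,m_v,q).\tag{1}$$
Here $w',w''$ are nontrivial and $|v|\ge2$. The term $f(p,m_v,q)$ is $f_{|p|+1+|q|}$ evaluated on the classes of the arrows of $p$, then $m_v$, then the classes of the arrows of $q$.

Tensor (1) with $w$, sum over $w$, and evaluate at $(a,b)$. The left side becomes $\Phi(a)\Phi(b)-\Phi(ab)$. The right side becomes
$$\sum_{p,y,q}f(p,h_y,q)(a,b)\otimes pF_yq.$$
The terms with $p$ or $q$ nontrivial lie in $\mathfrak nI+I\mathfrak n$. Writing $c_y=f_1(h_y)$, we obtain
$$\Phi(a)\Phi(b)-\Phi(ab)\equiv\sum_yc_y(a,b)\otimes F_y\pmod{\mathfrak nI+I\mathfrak n}.\tag{2}$$
We make no further use of the A∞-identities.

By (2), the map $\varphi_n=\pi\Phi:E\to P/I$ is multiplicative. It is unital, because $\varphi_n(1)$ is an idempotent congruent to $1$ modulo a nilpotent ideal. Its kernel is open and lies between $J^n$ and $J$.

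Let $N$ be any open ideal with $J^n\subset N\subset\ker\varphi_n$. Put $B=E/N$ and $\mathfrak j=J/N$. We show that $\varphi_n:B\to P/I$ is an isomorphism.

### Step 1: first order

We claim that $\varphi_n$ induces an isomorphism $B/\mathfrak j^2\to P/\mathfrak n^2=S\oplus W$.

The cocycles $f_x$ kill $N$, so they restrict to $S$-bimodule maps $\mathfrak j/\mathfrak j^2\to M_x$. Since $\mathfrak j/\mathfrak j^2$ is semisimple, it suffices to show that the restrictions with $x$ from $i$ to $j$ form a basis of $\operatorname{Hom}_{S\text{-}S}(\mathfrak j/\mathfrak j^2,M_{ij})$.

To see that they span, write $B=S\oplus\mathfrak j$ by Wedderburn–Malcev. A bimodule map $\mathfrak j/\mathfrak j^2\to M_{ij}$, extended by zero on $S$, gives a continuous 1-cocycle on $E$. This cocycle is a combination of the $f_x$ plus a coboundary, and coboundaries vanish on $J$.

To see that they are independent, note that a combination of the $f_x$ vanishing on $J$ is a derivation of $S$. It is therefore a coboundary, so its coefficients are zero.

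### Step 2: lifting the generators

By Step 1 and the nilpotence of $\mathfrak n$, the map $\varphi_n:B\to P/I$ is surjective. Its kernel $K\subset\mathfrak j$ is nilpotent.

Lift $\pi|_S$ to an algebra map $S\to B$. Then lift $\pi|_W$ to an $S$-bimodule map $W\to\mathfrak j$. As $\mathfrak j^n=0$, these lifts define an algebra map
$$\sigma:P\to B,\qquad\varphi_n\sigma=\pi .$$
By Step 1, $\sigma$ is surjective modulo $\mathfrak j^2$, and hence surjective. It follows that $K=\sigma(I)$.

### Step 3: the kernel vanishes

For $a\in E$, put
$$u(a)=\sigma\Phi(a)-(a\bmod N).$$
Since $\varphi_n\sigma\Phi=\varphi_n$, the continuous linear map $u$ takes values in $K$. Apply $\sigma$ to (2). Because $u(a)u(b)\in\mathfrak jK$, we get the following identity in the $S$-bimodule $L=K/(\mathfrak jK+K\mathfrak j)$:
$$au(b)-u(ab)+u(a)b=\sum_y\sigma\bigl(c_y(a,b)\otimes F_y\bigr).\tag{3}$$

Let $\lambda:L\to M_{ij}$ be any bimodule map. For each $y$, the map
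$$M_y\to M_{ij},\qquad \mu\mapsto\lambda\sigma(\mu\otimes F_y)$$
is a bimodule map. By Schur's lemma it is a scalar $\ell_y$ if $y$ has type $(i,j)$, and it is zero otherwise. Applying $\lambda$ to (3) gives
$$\partial(\lambda u)=\sum_{y\text{ of type }(i,j)}\ell_y\,c_y .$$
The classes of the $c_y$ are linearly independent in $H^2_{ij}$, so every $\ell_y$ is zero. The images of the $\sigma(M_y\otimes F_y)$ generate $L$, so $\lambda=0$.

As $L$ is semisimple, this forces $L=0$. Thus $K=\mathfrak jK+K\mathfrak j$, and $K=0$ because $\mathfrak j$ is nilpotent.

### Conclusion

Given any open ideal $N'\supset J^n$, apply the above to $N=N'\cap\ker\varphi_n$. This shows that $\ker\varphi_n\subset N'$. Hence $\ker\varphi_n=\overline{J^n}$ and $E_n\cong P/I$. Passing to the limit over $n$ gives $\widehat E\cong R^V$.

For the last assertion, identify these two algebras. Put $e_0=1-e$ and $\varepsilon_0=1-\sum_{i\ge1}\varepsilon_i$. The element $g=\sum_{i=0}^re_i\varepsilon_i$ reduces to $1\in S$, so it is a unit. It satisfies $e_ig=g\varepsilon_i$. Conjugation by $g$ therefore identifies $e\widehat Ee$ with $\bigoplus_{i,j\ge1}\varepsilon_iM_{ij}\varepsilon_j\otimes R_{ij}\cong R$. ∎

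## 4. Proof of Theorem B

A continuous lift $E\to A^V$ kills some $\overline{J^n}$. By Theorem A it comes from a unique continuous map $R^V\to A^V$, which induces the identity on the quotient $S$. By Wedderburn–Malcev, we may conjugate by $1+\mathfrak m_A^V$ so that this map is the identity on the subalgebra $S$. By Schur's lemma it then equals $\psi^V$ for a unique $\psi:R\to A$ as in the statement.

An element conjugating one such map to another centralizes $S$, and the centralizer of $S$ in $A^V$ is $\prod_i1\otimes A_{ii}$. This gives the stated equivalence relation.

If $r=1$ and $A$ is commutative, this conjugation is trivial, and the maps $\psi$ are the local homomorphisms $\Lambda/\bar I\to A$. ∎

## 5. Proof of Theorem C

We need one lemma on paths and one on determinants.

**Lemma 1.**

(a) *Every balanced monomial is a product of simple cycles. Hence $\Lambda_0$ is a quotient of the power series ring on the finitely many simple cycles, and its adic topology is the topology given by degree.*

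(b) $\bar I\cap\Lambda_0=I_0$.

(c) *Let $\chi$ be a function from closed paths to a commutative ring $A$. Suppose that $\chi$ is invariant under rotation, equals $1$ on trivial paths, and satisfies $\chi(vw)=\chi(v)\chi(w)$ whenever $v,w$ are closed at the same vertex. Then there is a multiplicative map $\theta$ from balanced monomials to $A$ with $\theta(\bar w)=\chi(w)$.*

*Proof.* (a) In a balanced monomial, each vertex has as many incoming as outgoing factors. Follow arrows until a vertex repeats, remove the resulting simple cycle, and use induction. A balanced monomial of degree at least $rl$ is then a product of at least $l$ simple cycles. This gives the statement about topologies.

(b) The inclusion $I_0\subset\bar I\cap\Lambda_0$ is clear. Conversely, write an element of $\bar I\cap\Lambda_0$ as a finite sum $\sum g_y\bar F_y$. Taking weight-zero parts, we may assume that $g_y$ has weight $[i]-[j]$ when $y$ has type $(i,j)$.

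Each monomial of that weight is a balanced monomial times $\bar\gamma$, for some simple path $\gamma$ from $j$ to $i$. To see this, adjoin an auxiliary arrow from $i$ to $j$ and apply (a). There are finitely many such $\gamma$, so $g_y\in\sum_\gamma\Lambda_0\bar\gamma$.

(c) Fix a balanced monomial and regard its factors as distinct arrows. Call a permutation $s$ of these arrows a *routing* if $s(x)$ always starts where $x$ ends. The cycles of a routing are closed paths up to rotation, and every factorization of the monomial into nontrivial closed paths arises from a routing. So it suffices to show that the product of $\chi$ over the cycles is the same for all routings.

If $s$ and $s'$ are routings, then $s's^{-1}$ preserves starting vertices. Hence $s'$ is obtained from $s$ by composing with transpositions of two arrows having the same starting vertex. Each such transposition either joins two closed paths $v,w$ at that vertex into $vw$, or does the reverse. The product is unchanged in both cases. ∎

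The *trace* $\tau:E\to A$ of a pseudodeformation $D$ is defined by $D(1+\delta b)=1+\delta\tau(b)$, where $\delta^2=0$. It is $k$-linear, by multiplicativity and naturality. It also satisfies $\tau(ab)=\tau(ba)$. Indeed, if $\delta^2=\delta'^2=0$, the group commutator of $1+\delta a$ and $1+\delta'b$ is $1+\delta\delta'(ab-ba)$, and $D$ takes the value $1$ on commutators.

**Lemma 2.** *Let $D$ be a pseudodeformation of $\det\rho$, with trace $\tau$.*

(a) *$\tau$ determines $D$.*

(b) *$\tau$ factors through some $E_n$.*

(c) *If $e\in E_n$ is an idempotent with $\rho(e)$ of rank one, then $\tau:eE_ne\to A$ is a unital ring homomorphism.*

*Proof.* Let $B$ be a finite-dimensional discrete quotient of $E$ through which $D$ and $\rho$ factor. In (a), we take a common $B$ for the two pseudodeformations being compared.

Let $e\in B$ be an idempotent, and let $\nu$ be the rank of $\rho(e)$. The polynomial $q(z)=D(1-e+ze)$ satisfies $q(zz')=q(z)q(z')$, so its coefficients are idempotent. Since $A$ is local and $q\equiv z^\nu\pmod{\mathfrak m_A}$, we have $q=z^\nu$.

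For $b\in eB$ we have
$$(1-e+ze)(1-e+se+tb)=1-e+z(se+tb).$$
So the polynomial $D(1-e+se+tb)\in A[s,t]$ is homogeneous of degree $\nu$. Setting $s=1$ identifies its coefficients when $\nu\le1$:
$$D(1-e+se+tb)=\begin{cases}1&\text{if }\nu=0,\\ s+t\,\tau(b)&\text{if }\nu=1.\end{cases}\tag{4}$$
In both cases $D(1+tb)=1+t\tau(b)$, and $\tau(b)=0$ if $\nu=0$.

Write $B/\operatorname{rad}B=S\times S'$. Choose orthogonal idempotents $e_0,\dots,e_d\in B$ with sum $1$, where $e_0$ lifts the identity of $S'$ and the others lift the diagonal matrix units of $S$. Each has $\nu\le1$.

(a) Choose a basis $b_1,\dots,b_N$ of $B$ adapted to the decomposition $B=e_0B\oplus\dots\oplus e_dB$. Work over $A[t_1,\dots,t_N]/\mathfrak t^{d+1}$, where $\mathfrak t=(t_1,\dots,t_N)$.

Every element of $1+B\otimes\mathfrak t$ is a product of factors $1+sb_\alpha$ with $s\in\mathfrak t$. Indeed, if all $s_\alpha\in\mathfrak t^l$ with $l\ge1$, then $1+\sum s_\alpha b_\alpha$ equals $\prod(1+s_\alpha b_\alpha)$ times an element of $1+B\otimes\mathfrak t^{l+1}$, and we can iterate.

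By (4), $D$ takes the value $1+s\tau(b_\alpha)$ on each factor. So $\tau$ determines $D(1+\sum t_\alpha b_\alpha)$ modulo $\mathfrak t^{d+1}$. By homogeneity, the degree-$d$ part of this polynomial is $D(\sum t_\alpha b_\alpha)$, which determines $D$ by naturality.

(b) By (4), $\tau$ kills $e_0B$. Since $\tau(ab)=\tau(ba)$, it kills $Be_0B$. The image of $J$ in $B/Be_0B$ is the image of $\operatorname{rad}B$, which is nilpotent. So $\tau$ kills an open ideal of $E$ containing some $J^n$.

(c) By Theorem A, $E_n$ is a finite-dimensional discrete quotient of $E$. Enlarge $B$ so that it maps onto $E_n$, and lift $e$ to an idempotent of $B$. By (4), $\tau(b)=D(1-e+b)$ for $b\in eBe$. This is multiplicative in $b$ and equals $1$ at $b=e$. ∎

### The universal determinant

The rule $\mu\otimes z\mapsto\mu\otimes\bar z$ is a continuous algebra map $\kappa:T^V\to\operatorname{End}(V)\otimes\Lambda$. By Theorem A, $\kappa\Phi$ is a homomorphism modulo the closed ideal $\bar I$.

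The entries of the $(i,j)$ block of $\kappa\Phi$ have weight $[j]-[i]$. Every term in the Leibniz expansion of the determinant therefore has weight zero. So for any $a_\alpha\in E$, the polynomial
$$\det\Bigl(\sum_\alpha t_\alpha\,\kappa\Phi(a_\alpha)\Bigr)$$
has coefficients in $\Lambda_0$. These polynomials satisfy the identities of a determinant modulo $\bar I$, and hence modulo $I_0$ by Lemma 1(b).

They thus define a determinant $D^u$ with values in $\Lambda_0/I_0$, which reduces to $\det\rho$. Modulo any power of the maximal ideal it involves only finitely many $f_w$, so it is continuous. Its trace, extended continuously to $\widehat E=R^V$, is
$$\tau^u(\mu\otimes w)=\operatorname{tr}(\mu)\,\bar w,\tag{5}$$
which is zero unless $w$ is closed.

We must show that $\theta\mapsto\theta\circ D^u$ is a bijection from local $k$-algebra maps $\Lambda_0/I_0\to A$ to pseudodeformations over $A$.

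### Injectivity

By (5), the trace of $\theta\circ D^u$ determines $\theta(\bar w)$ for every closed path $w$. These elements generate $\Lambda_0$ topologically, by Lemma 1(a).

### Surjectivity

Let $D$ be a pseudodeformation with trace $\tau$. By Lemma 2(b) and Theorem A, we may regard $\tau$ as a continuous linear map $R^V\to A$ that vanishes on commutators.

If $w$ is not closed, then $\mu\otimes w$ is its own commutator with the identity of $\operatorname{End}V_i$, where $i$ is the starting vertex of $w$. So $\tau(\mu\otimes w)=0$. If $w$ is closed at $i$, then $\mu\mapsto\tau(\mu\otimes w)$ vanishes on commutators in $\operatorname{End}V_i$. Hence
$$\tau(\mu\otimes w)=\operatorname{tr}(\mu)\,\chi(w)\tag{6}$$
for some $\chi(w)\in A$.

The function $\chi$ is invariant under rotation, because $\tau(\mu\mu'\otimes vw)=\tau(\mu'\mu\otimes wv)$ and we can arrange that $\operatorname{tr}(\mu\mu')=1$. Lemma 2(c), applied to a rank-one idempotent $\varepsilon_i\in\operatorname{End}V_i$, gives the other two hypotheses of Lemma 1(c). We obtain a multiplicative map $\theta$ on balanced monomials.

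For closed paths $w$ of positive length we have $\chi(w)\in\mathfrak m_A$, because $\tau\equiv\operatorname{tr}\rho\pmod{\mathfrak m_A}$. By Lemma 1(a), $\theta$ therefore kills all balanced monomials of large degree. So it extends to a local homomorphism $\theta:\Lambda_0\to A$.

For a generator of $I_0$, equation (6) and continuity give
$$\theta(\bar F_y\bar\gamma)=\tau(\varepsilon_i\otimes F_y\gamma)=0,$$
since $F_y=0$ in $R$. Hence $\theta$ factors through $\Lambda_0/I_0$.

By (5) and (6), the pseudodeformations $\theta\circ D^u$ and $D$ have the same trace. They are equal by Lemma 2(a). ∎

## 6. Two remarks

**Remark 1 (constructing the data).** The proofs use only (2), the condition $F_y\in\mathfrak n^2$ (no terms of length less than two), and the fact that the $f_x$ and $c_y$ represent bases of $H^1$ and $H^2$. Such data can be produced without Kadeishvili's theorem, by the Kuranishi recursion that underlies Merkulov's formulas [Me].

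Split each complex $C_{ij}$. This gives chain maps $\iota:H\to C$ and $p:C\to H$, inducing the identity on cohomology, and a homotopy $h$ with $1=\iota p+\partial h+h\partial$. Solve
$$\xi=\sum_x\iota(h_x)\,x-h(\xi\cup\xi)$$
for $\xi=\sum f_ww$, by induction on path length. Define $F_y$ by $p(\xi\cup\xi)=\sum h_yF_y$. By the Leibniz rule, $\Omega=\partial\xi+\xi\cup\xi$ satisfies
$$\Omega=\sum_y\iota(h_y)F_y+h(\Omega\cup\xi-\xi\cup\Omega).$$
Substituting this equation into itself repeatedly gives (2), with $c_y=\iota(h_y)$.

**Remark 2 (adapted representations).** Let $A$ be any discrete commutative $k$-algebra. By Theorem A and Schur's lemma, the continuous maps $\widehat E\to\operatorname{End}(V)\otimes A$ extending the inclusion of $S$ correspond to the continuous $k^r$-algebra maps $R\to M_r(A)$.

Such a map assigns an element of $A$ to each arrow, in such a way that all simple cycles become nilpotent and all $\bar F_y$ vanish. These are the equations for adapted representations in [WE, Theorem 11.3.3]. The statements there about the universal Cayley–Hamilton algebra are not needed for Theorems A–C, and we do not reprove them.
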